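# Borel graphings of every diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lutz showed that a certain equivalence relation has a Borel graphing of diameter at most 4 but none of diameter at most 2. We show that every value $1,2,3,\dots,\infty$ occurs as the least diameter of a Borel graphing, even for relations all of whose classes are closed and uncountable. This answers both general questions in Lutz's paper. We also construct a Borel graphable relation for which every Borel graphing has every countable tree as a component. Finally, we show that the least diameter in Lutz's example is exactly 3.

## 1. Introduction

A *Borel graphing* of an equivalence relation $E$ on a Polish space $X$ is a Borel graph on $X$ whose connected components are the $E$-classes. Its *diameter* is the supremum of the graph distances between equivalent points. If $E$ has a Borel graphing, define its *Borel diameter* by
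$$\operatorname{bd}(E)=\min\{\operatorname{diam}(G): G\text{ is a Borel graphing of }E\}\in\mathbb N\cup\{\infty\}.$$

### Previous results

Arant, Kechris and Lutz [2] showed that many non-Borel analytic equivalence relations have Borel diameter 2, and asked whether a larger value is possible. Hu [3] has since proved that $\operatorname{bd}(E)\le 2$ for the orbit relation of every Borel action of a Polish group. Arant [1] found relations that have closed graphings but no closed graphing of finite diameter. Those relations are Borel, so their Borel diameter is 1.

To my knowledge, the best previous lower bound is due to Lutz [4]. It concerns a relation $E_{\rm gen}$ introduced in [2], whose definition is recalled in Section 4. It was shown in [2] that $\operatorname{bd}(E_{\rm gen})\le4$, and Lutz proved that $\operatorname{bd}(E_{\rm gen})\ge 3$. He left three questions open.

1. For each $n$, is there a relation with a Borel graphing of diameter $n+1$ but none of diameter $n$?
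2. Is there a Borel graphable relation with no Borel graphing of finite diameter?
3. Is $\operatorname{bd}(E_{\rm gen})$ equal to 3 or 4? He suspected that it is 4.

### New results

We answer all three questions.

**Theorem A.** *For every $d\in\{1,2,3,\dots\}\cup\{\infty\}$ there is a Borel graphable equivalence relation $E$ on a Polish space with $\operatorname{bd}(E)=d$. Every $E$-class is closed and uncountable, and diameter $d$ is attained by a graphing whose union with the diagonal is closed. For $d=\infty$, the relation can be chosen so that every Borel graphing has a component of infinite diameter.*

The last assertion is stronger than a positive answer to Question 2, which requires only that the diameters of the components be unbounded. If we allow countable classes, we can prescribe components up to isomorphism.

**Theorem B.** *There is a Borel graphable equivalence relation $E$ on a Polish space such that, for every Borel graphing $G$ of $E$, every nonempty countable connected acyclic graph is isomorphic to a component of $G$.*

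**Theorem C.** *The relation $E_{\rm gen}$ has a Borel graphing of diameter at most 3. Hence, by Lutz's theorem, $\operatorname{bd}(E_{\rm gen})=3$.*

### Method

The basic example is easy to describe. Given trees $T_0,\dots,T_d$ on $\mathbb N$, join every infinite branch of $T_i$ to the other branches of $T_i$ and to all branches of $T_{i\pm1}$. Do this separately for each tuple of trees. Branches of $T_i$ and $T_j$ are then connected exactly when all the intermediate trees are ill-founded. So an edge that skips a level certifies that a third branch exists. We show that any given Borel graph contains no such certificate over some tuple of ill-founded trees.

The tool is Steel's forcing with tagged trees [6]. The retagging method is his, as is the idea that finitely many branches of a generic tree do not reveal the others. We prove the version we need from scratch. We combine it with a fusion construction, in the style of Mycielski's theorem, that controls all pairs of branches even when there are uncountably many. Theorem C combines the witness-coding idea of [2] with a coding lemma for generic reals.

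## 2. A theorem on pairs of branches

A *node* is a nonempty finite sequence of natural numbers. Its *children* are its one-term extensions. In this section, initial segments are always nonempty.

A *forest* is a set of nodes closed under initial segments. The forests form a compact Polish space $\mathcal F$ in the product topology. For $T\in\mathcal F$, let $[T]$ be the set of *branches* of $T$, that is, the set of $u\in\mathbb N^{\mathbb N}$ all of whose finite initial segments lie in $T$.

Fix a computable map $\pi:\mathbb N\to\mathbb N$ that takes every value infinitely often. The *type* of a node or infinite sequence $u$ is $\pi(u(0))$. Let $[T]_i$ be the set of branches of $T$ of type $i$. A *Cantor set* is a set homeomorphic to $2^{\mathbb N}$.

**Theorem 2.1.** *Let $B\subseteq\mathcal F\times\mathbb N^{\mathbb N}\times\mathbb N^{\mathbb N}$ be a Borel set containing no triple $(S,u,v)$ with $[S]=\{u,v\}$. Let $I\subseteq\mathbb N$. Then there is a forest $T$ such that:*

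- *(a) $[T]_i$ is a singleton for $i\in I$, and is empty for $i\notin I$;*
- *(b) $(T,u,v)\notin B$ whenever $u,v\in[T]$ have different types.*

*The same holds with "Cantor set" in place of "singleton".*

### 2.1. Taggings and forcing

A *tag* is a countable ordinal or the symbol $\infty$, which is greater than every ordinal. A *tagging* is a function $p$ from a forest to the tags such that, whenever $\tau\in\operatorname{dom}p$ is a child of a node $\sigma$,
$$p(\tau)<p(\sigma)\qquad\text{or}\qquad p(\tau)=p(\sigma)\in\{0,\infty\}.\tag{1}$$
The nodes with tag $\infty$ are the *$\infty$-nodes*. They form a forest. A *tip* of $p$ is a maximal $\infty$-node. Distinct tips are incomparable.

A tagging $h$ defined on all nodes determines the forest $T_h=\{\sigma:h(\sigma)>0\}$. Since there is no infinite decreasing sequence of ordinals,
$$u\in[T_h]\iff\text{every finite initial segment of $u$ is an $\infty$-node of $h$}.\tag{2}$$

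A *condition* is a triple $P=(p,s,t)$, where $p$ is a finite tagging and $s,t$ are tips of $p$ of different types. We call $s$ and $t$ the *marks*. A condition $Q=(q,s^*,t^*)$ *extends* $P$, written $Q\le P$, if $q\supseteq p$, $s^*\supseteq s$ and $t^*\supseteq t$.

The extension is *narrow* if every $\infty$-node of $q$ outside $\operatorname{dom}p$ is an initial segment of $s^*$ or $t^*$. In that case the tips of $q$ are exactly the tips of $p$, with $s,t$ replaced by $s^*,t^*$.

We use infinitary formulas about a triple $(T,u,v)$. The atomic formulas are "$\sigma\in T$", "$\sigma\subset u$" and "$\sigma\subset v$", for nodes $\sigma$. Other formulas are built by negation and countable disjunction. Atomic formulas have rank 1, and
$$\operatorname{rk}(\neg\varphi)=\operatorname{rk}(\varphi)+1,\qquad \operatorname{rk}\Big(\bigvee_n\varphi_n\Big)=\sup_n\big(\operatorname{rk}(\varphi_n)+1\big).$$
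Every formula has countable rank and countably many subformulas, among which we count the formula itself. Every Borel subset of $\mathcal F\times\mathbb N^{\mathbb N}\times\mathbb N^{\mathbb N}$ is defined by a formula.

For $P=(p,s,t)$, define forcing by recursion on formulas:

- $P\Vdash\sigma\in T$ if and only if $\sigma\in\operatorname{dom}p$ and $p(\sigma)>0$.
- $P\Vdash\sigma\subset u$ if and only if $\sigma\subseteq s$.
- $P\Vdash\sigma\subset v$ if and only if $\sigma\subseteq t$.
- $P\Vdash\bigvee_n\varphi_n$ if and only if $P\Vdash\varphi_n$ for some $n$.
- $P\Vdash\neg\varphi$ if and only if no $Q\le P$ forces $\varphi$.

Say that $P$ *decides* $\varphi$ if it forces $\varphi$ or $\neg\varphi$. By induction on formulas, whatever $P$ forces is forced by all its extensions. By the last clause, every condition has an extension deciding any given formula.

**Lemma 2.2.** *Let $P_n=(p_n,s_n,t_n)$ be conditions with $P_0\ge P_1\ge\cdots$. Suppose that $h=\bigcup_np_n$ is defined on all nodes, that $u=\bigcup_ns_n$ and $v=\bigcup_nt_n$ are infinite, and that every subformula of $\varphi$ is decided by some $P_n$. Then $(T_h,u,v)$ satisfies $\varphi$ if and only if some $P_n$ forces $\varphi$.*

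*Proof.* We use induction on $\varphi$. The atomic and disjunction cases are immediate. Let $\varphi=\neg\psi$.

If some $P_n$ forces $\neg\psi$, then no $P_m$ forces $\psi$, since otherwise $P_{\max(m,n)}\le P_n$ would force $\psi$. So $\psi$ is false by induction. Conversely, if $\psi$ is false, then no $P_m$ forces $\psi$. Hence a $P_n$ that decides $\psi$ forces $\neg\psi$. ∎

### 2.2. Retagging

Let $\gamma\ge1$ be a countable ordinal. For conditions $P=(p,s,t)$ and $P'=(p',s,t)$ with the same marks, write $P\sim_\gamma P'$ if $\operatorname{dom}p=\operatorname{dom}p'$ and
$$\min(p(\sigma),\gamma)=\min(p'(\sigma),\gamma)\quad\text{for all }\sigma\in\operatorname{dom}p.$$
This implies $P\sim_\beta P'$ whenever $1\le\beta\le\gamma$.

**Lemma 2.3.** *If $P\sim_{\gamma+\omega}P'$ and $Q\le P$, then $P'$ has a narrow extension $Q'$ with $Q'\sim_\gamma Q$.*

*Proof.* Write $P=(p,s,t)$, $P'=(p',s,t)$ and $Q=(q,s^*,t^*)$. Call a node $\sigma\in\operatorname{dom}q$

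- *old* if $\sigma\in\operatorname{dom}p$, and *new* otherwise;
- *small* if $q(\sigma)<\gamma+\omega$;
- *marked* if it is an initial segment of $s^*$ or $t^*$.

Marked nodes have $q$-tag $\infty$, so they are not small. An old marked node is an $\infty$-node of $p$ comparable with one of the tips $s,t$. It is therefore an initial segment of $s$ or $t$, and so its $p'$-tag is also $\infty$.

Choose $M\in\mathbb N$ so large that, for every $\sigma\in\operatorname{dom}q$, we have $M>|\sigma|$ and $\gamma+(M-|\sigma|)$ exceeds the $q$-tag of every small node. This is possible because $q$ is finite. Define $q'$ on $\operatorname{dom}q$ by
$$q'(\sigma)=\begin{cases}p'(\sigma)&\text{if $\sigma$ is old},\\ q(\sigma)&\text{if $\sigma$ is new and small},\\ \infty&\text{if $\sigma$ is new and marked},\\ \gamma+(M-|\sigma|)&\text{otherwise.}\end{cases}$$
Using $P\sim_{\gamma+\omega}P'$ and the previous paragraph for the old nodes, we obtain:

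- (i) $q'(\sigma)=q(\sigma)$ for every small $\sigma$;
- (ii) $q'(\sigma)=\infty$ for every marked $\sigma$;
- (iii) $q'(\sigma)\ge\gamma+(M-|\sigma|)$ for every $\sigma$ that is not small.

We check (1) for $q'$. Let $\tau\in\operatorname{dom}q$ be a child of $\sigma$.

- If $\tau$ is old, then so is $\sigma$, and (1) holds because $p'$ is a tagging.
- If $\tau$ is marked, then so is $\sigma$, and (ii) applies.
- If both nodes are small, then (i) applies.
- If $\tau$ is small and $\sigma$ is not, then $q'(\tau)<q'(\sigma)$ by (i), (iii) and the choice of $M$.
- Otherwise $\tau$ is new, unmarked and not small. Then $\sigma$ is not small, and (iii) gives $q'(\sigma)>\gamma+(M-|\tau|)=q'(\tau)$.

Thus $q'$ is a tagging, and all its new $\infty$-nodes are marked.

An $\infty$-node of $q'$ properly extending $s^*$ cannot be old, because $s$ is a tip of $p'$. It cannot be new, because it is not marked. Hence $s^*$ is a tip of $q'$, and likewise so is $t^*$. Therefore $Q'=(q',s^*,t^*)$ is a condition and a narrow extension of $P'$. By (i) and (iii), $Q'\sim_\gamma Q$. ∎

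**Lemma 2.4.** *If $P\sim_{\omega\cdot\operatorname{rk}(\varphi)}P'$, then $P\Vdash\varphi$ if and only if $P'\Vdash\varphi$.*

*Proof.* We use induction on $\varphi$. The atomic case holds because the two conditions have the same marks and the same nodes with nonzero tags. The disjunction case is immediate from the induction hypothesis.

Let $\varphi=\neg\psi$ and $\gamma=\omega\cdot\operatorname{rk}(\psi)$, so that $P\sim_{\gamma+\omega}P'$. If some $Q\le P$ forces $\psi$, Lemma 2.3 gives $Q'\le P'$ with $Q'\sim_\gamma Q$. By induction, $Q'$ forces $\psi$. The converse is symmetric. ∎

**Lemma 2.5.** *Every condition $P$ has a narrow extension deciding any given formula $\varphi$.*

*Proof.* Take $Q\le P$ deciding $\varphi$. Apply Lemma 2.3 with $P'=P$ and $\gamma=\omega\cdot\operatorname{rk}(\neg\varphi)$. The resulting $Q'$ decides $\varphi$ by Lemma 2.4. ∎

**Lemma 2.6.** *If some condition forces $\varphi$, then $\varphi$ is satisfied by a triple $(S,u,v)$ with $[S]=\{u,v\}$.*

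*Proof.* Suppose $(p,s,t)\Vdash\varphi$. Choose a countable ordinal $\delta\ge\omega\cdot\operatorname{rk}(\varphi)$ above all ordinal tags of $p$, and an integer $N$ above the lengths of all nodes in $\operatorname{dom}p$. Retag each $\infty$-node $\sigma$ that is not an initial segment of $s$ or $t$ with $\delta+(N-|\sigma|)$. This preserves (1). The resulting condition $P_0$ forces $\varphi$ by Lemma 2.4, and its $\infty$-nodes are exactly the initial segments of its marks.

Enumerate the subformulas of $\varphi$ as $\psi_0,\psi_1,\dots$, allowing repetitions, and enumerate all nodes as $\nu_0,\nu_1,\dots$. Obtain $P_{n+1}$ from $P_n$ in three steps.

1. Pass to a narrow extension deciding $\psi_n$.
2. Add all missing initial segments of $\nu_n$, including $\nu_n$ itself, to the domain with tag 0.
3. Give each mark a new child with tag $\infty$, and take these children as the new marks.

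At every step, the $\infty$-nodes are exactly the initial segments of the marks. Let $h,u,v$ be the unions as in Lemma 2.2. Then $[T_h]=\{u,v\}$ by (2), and $(T_h,u,v)$ satisfies $\varphi$ by Lemma 2.2. ∎

### 2.3. Proof of Theorem 2.1

Let $\varphi$ define $B$. By the hypothesis on $B$ and Lemma 2.6,
$$\text{no condition forces }\varphi.\tag{3}$$
Enumerate the subformulas $\psi_n$ and the nodes $\nu_n$ as above. Put $e=1$ for the singleton version of the theorem and $e=2$ for the Cantor set version.

Starting from the empty tagging, we build finite taggings $p_0\subseteq p_1\subseteq\cdots$. At stage $n$, extend the current tagging $p$ as follows, and call the result $p_n$.

1. If $n\in I$, add a new node of length 1 and type $n$, with tag $\infty$. This is possible because $\pi^{-1}(n)$ is infinite.
2. Give every tip exactly $e$ new children with tag $\infty$.
3. Add all missing initial segments of $\nu_n$, including $\nu_n$ itself, with tag 0.
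4. List the tips as $s_1,\dots,s_m$. Go through the finitely many triples $(a,b,k)$ such that $s_a,s_b$ have different types and $k\le n$. For each one, replace $(p,s_a,s_b)$ by a narrow extension deciding $\psi_k$, keeping the names $p,s_a,s_b$ for its components.

The extensions in step 4 exist by Lemma 2.5. Since they are narrow, $s_1,\dots,s_m$ remains the list of all tips throughout that step. Decisions persist under extension. The construction therefore has these properties.

- (P1) $p_n$ has a tip of type $i$ if and only if $i\in I$ and $i\le n$.
- (P2) For such $i$, each type-$i$ tip of $p_{n+1}$ properly extends a tip of $p_n$, and each type-$i$ tip of $p_n$ is extended by exactly $e$ tips of $p_{n+1}$.
- (P3) If $s,t$ are tips of $p_n$ of different types, then $(p_n,s,t)$ decides $\psi_0,\dots,\psi_n$.

The tagging $h=\bigcup_np_n$ is defined on all nodes. Let $T=T_h$. We claim that, for $u\in\mathbb N^{\mathbb N}$ of type $i$,
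$$u\in[T]\iff i\in I\text{ and $u$ extends a tip of $p_n$ for every }n\ge i.\tag{4}$$

If the right side holds, the lengths of those tips tend to infinity by (P2), so $u\in[T]$ by (2).

Conversely, let $u\in[T]$ and $n\ge i$. Take a finite initial segment $\sigma$ of $u$ longer than every node of $\operatorname{dom}p_n$. By (2), $\sigma$ is an $\infty$-node of some $p_m$ with $m>n$, so it is an initial segment of a tip of $p_m$. By (P1), $i\in I$. By (P2), that tip extends a tip of $p_n$. The latter is shorter than $\sigma$, so it is an initial segment of $u$. This proves (4).

Each $p_n$ has finitely many tips, and they are pairwise incomparable. So (4) and (P2) show that, for $i\in I$, the set $[T]_i$ is a singleton if $e=1$ and a Cantor set if $e=2$. For $i\notin I$ it is empty. This proves (a).

For (b), let $u,v\in[T]$ have types $i\ne j$. For $n\ge\max(i,j)$, let $s^n$ and $t^n$ be the unique tips of $p_n$ extended by $u$ and $v$, respectively. By (P2) and (P3), the conditions $(p_n,s^n,t^n)$ satisfy the hypotheses of Lemma 2.2. None of them forces $\varphi$, by (3). Hence $(T,u,v)\notin B$. ∎

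## 3. Proofs of Theorems A and B

The following standard complexity computation is needed only to make all classes uncountable.

**Lemma 3.1.** *The set*
$$D=\{T\in\mathcal F:\text{every }[T]_i\text{ is empty or a Cantor set}\}$$
*is coanalytic.*

*Proof.* We use two facts from effective descriptive set theory.

- *Selection* [5, 4B.5]. If $R\subseteq\mathbb N^2\times\mathbb N$ is $\Pi^1_1(T)$ and $\forall i,m\ \exists k\ R(i,m,k)$, then some $f\in\Delta^1_1(T)$ satisfies $R(i,m,f(i,m))$ for all $i,m$.
- *Kleene's restricted quantification theorem* [5, 4D.3]. If $R(T,f)$ is $\Pi^1_1$, then so is $\exists f\in\Delta^1_1(T)\ R(T,f)$.

For $f:\mathbb N^2\to\mathbb N$, consider the compact sets
$$C_i(T,f)=\{u\in[T]_i:\forall m\ u(m)\le f(i,m)\}.$$
By König's lemma, "$\sigma$ has an extension in $C_i(T,f)$" is arithmetical in $(\sigma,i,T,f)$. Hence "$C_i(T,f)$ has no isolated points" is arithmetical as well. The following relation is therefore $\Pi^1_1$:
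$$R(T,f)\iff\forall i\ \big([T]_i\subseteq C_i(T,f)\text{ and }C_i(T,f)\text{ has no isolated points}\big).$$

If $R(T,f)$ holds, then $T\in D$. Conversely, let $T\in D$. By compactness, for all $i,m$ there is $k$ such that $u(m)\le k$ for every $u\in[T]_i$. This is a $\Pi^1_1(T)$ property of $(i,m,k)$, so selection gives $f\in\Delta^1_1(T)$ with $R(T,f)$.

Thus $T\in D$ if and only if $\exists f\in\Delta^1_1(T)\ R(T,f)$, and $D$ is $\Pi^1_1$. ∎

Fix a closed set $W\subseteq\mathcal F\times\mathbb N^{\mathbb N}$ whose projection is $\mathcal F\setminus D$, and write $W_T$ for its section at $T$. In the Polish space $Y=\{*\}\sqcup(\mathbb N^{\mathbb N}\times2^{\mathbb N})$, put
$$Y_T=\{*\}\cup(W_T\times2^{\mathbb N}).$$
Then $Y_T=\{*\}$ if $T\in D$, and $Y_T$ is uncountable otherwise.

### The equivalence relations

Let $K$ be a graph with vertex set $V\subseteq\mathbb N$ and at least one edge. Write $K[I]$ for the subgraph induced on $I\subseteq V$. Define
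$$X_K^+=\{(T,u,c):T\in\mathcal F,\ u\in[T],\ \text{the type of $u$ is in }V,\ c\in Y_T\},$$
$$X_K=\{(T,u,c)\in X_K^+:c=*\}.$$
Both sets are closed in $\mathcal F\times\mathbb N^{\mathbb N}\times Y$, so both are Polish. The *type* of $(T,u,c)$ is the type of $u$. The *fiber over $T$* is the set of points with first coordinate $T$.

On either space, join two distinct points if they lie in the same fiber and their types are equal or adjacent in $K$. Call the resulting graphs $H_K^+$ and $H_K$, and their connectedness relations $E_K^+$ and $E_K$. The union of either graph with the diagonal is closed. In particular, both relations are Borel graphable.

Put $V_T=\{i\in V:[T]_i\ne\varnothing\}$. In either graph, the fiber over $T$ has the following description.

> **(∗)** Distinct points of the same type are adjacent. Points of distinct types $i,j$ are connected if and only if $i,j$ are connected in $K[V_T]$. In that case their distance is the distance from $i$ to $j$ in $K[V_T]$.

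It follows that each $E_K^+$-class has the form
$$\{T\}\times\Big(\bigcup_{i\in A}[T]_i\Big)\times Y_T,$$
where $A$ is a component of $K[V_T]$. This set is closed. Its second factor is uncountable if $T\in D$, and its third factor is uncountable if $T\notin D$. So **every $E_K^+$-class is closed and uncountable.**

**Proposition 3.2.** *Let $(H,E)$ be $(H_K,E_K)$ or $(H_K^+,E_K^+)$. Let $G\subseteq E$ be a Borel graph, and let $I\subseteq V$ be nonempty with $K[I]$ connected. Then there is a forest $T$ with $V_T=I$ whose fiber $Z$ is a single $E$-class satisfying*
$$G|_Z\subseteq H|_Z.$$
*In the case of $E_K$, we can also arrange that $H|_Z$ is isomorphic to $K[I]$.*

*Proof.* Let $B$ be the Borel set of triples $(S,u,v)$ such that

- $u,v\in[S]$;
- the types of $u$ and $v$ are distinct, nonadjacent vertices of $K$;
- $(S,u,*)$ and $(S,v,*)$ are adjacent in $G$.

Suppose that $(S,u,v)\in B$ and $[S]=\{u,v\}$. Then $K[V_S]$ consists of two nonadjacent vertices. By (∗), the points $(S,u,*)$ and $(S,v,*)$ are inequivalent, which contradicts $G\subseteq E$. So $B$ satisfies the hypothesis of Theorem 2.1.

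Apply that theorem to $B$ and $I$, using the singleton version for $E_K$ and the Cantor set version for $E_K^+$. The resulting forest $T$ has $V_T=I$, so its fiber $Z$ is a single class by (∗).

Every point of $Z$ has third coordinate $*$. For $E_K$ this holds by definition, and for $E_K^+$ it holds because $T\in D$. By Theorem 2.1(b), the endpoints of every $G$-edge in $Z$ therefore have equal or adjacent types. That is, $G|_Z\subseteq H|_Z$.

In the case of $E_K$, the fiber has exactly one point of each type in $I$, so $H|_Z\cong K[I]$. ∎

Let $\ell(K)\in\{1,2,\dots,\infty\}$ be the supremum of the numbers of edges of the finite induced paths in $K$.

**Theorem 3.3.** $\operatorname{bd}(E_K)=\operatorname{bd}(E_K^+)=\ell(K)$, *and this diameter is attained by $H_K$ and $H_K^+$.*

*Proof.* Let $(H,E)$ be either pair. A shortest path in an induced subgraph of $K$ is an induced path in $K$. So (∗) gives $\operatorname{diam}(H)\le\ell(K)$.

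Now let $G$ be any Borel graphing of $E$, and let $I$ be the vertex set of an induced path with $m$ edges. Take $Z$ as in Proposition 3.2, and choose two points of $Z$ whose types are the ends of that path. By (∗), their $H$-distance is $m$. Every $G$-path between them stays in the class $Z$, and so it is an $H$-path. Hence $\operatorname{diam}(G)\ge m$. Taking the supremum gives $\operatorname{diam}(G)\ge\ell(K)$. ∎

**Proof of Theorem A.** Let $K$ be the path with $d$ edges if $d$ is finite, and the one-way infinite path if $d=\infty$. Take $E=E_K^+$. Its classes are closed and uncountable. By Theorem 3.3, $\operatorname{bd}(E)=d$, and this value is attained by $H_K^+$.

Suppose that $d=\infty$ and that $G$ is a Borel graphing of $E$. Apply Proposition 3.2 with $I=V$. The resulting class $Z$ has infinite diameter in $H_K^+$, by (∗). Since $G|_Z\subseteq H_K^+|_Z$, it has infinite diameter in $G$ too. ∎

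**Proof of Theorem B.** Let $K$ be the countable tree in which every vertex has infinite degree, and take $E=E_K$. Every nonempty countable connected acyclic graph is isomorphic to $K[I]$ for some $I$.

Given a Borel graphing $G$ of $E$, Proposition 3.2 yields a component $Z$ of $G$ with $G|_Z\subseteq H_K|_Z\cong K[I]$. A tree has no proper connected spanning subgraph, so $G|_Z=H_K|_Z$. ∎

## 4. The exact diameter of Lutz's example

In this section, strings are finite binary strings, and reals are elements of $2^{\mathbb N}$, identified with subsets of $\mathbb N$. A string *settles* a set $A$ of strings if it belongs to $A$ or has no extension in $A$. A real $x$ is *$g$-generic* if every set of strings that is c.e. in $g$ is settled by an initial segment of $x$. Such an $x$ meets every computable dense set of strings. In particular, it has infinitely many even elements and infinitely many odd elements.

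Let $\mathsf{LO}$ be the Polish space of linear orders on $\mathbb N$. For a well-order $L$ and a real $r$, let $r^{(L)}$ be the Turing jump of $r$ iterated along $L$. This is written $r^{(\alpha)}$, with $\alpha=|L|$, in [4].

The relation $E_{\rm gen}$ lives on $\mathsf{LO}\times2^{\mathbb N}\times2^{\mathbb N}$. It relates $(L,r,x)$ and $(R,s,y)$ exactly when $(L,r)=(R,s)$ and one of the following holds:

- $L$ is ill-founded;
- $L$ is a well-order, and either both or neither of $x,y$ are $r^{(L)}$-generic.

Lutz's lower bound comes from two generics that cannot be linked through a single intermediate generic. We show that two intermediate generics always suffice.

**Lemma 4.1.** *Let $x$ be $g$-generic, let $A$ be a set of strings c.e. in $g$, and let $\sigma$ be a string. Then some $\sigma'\supseteq\sigma$ settles $A$ and satisfies $\sigma'(k)x(k)=0$ whenever $|\sigma|\le k<|\sigma'|$.*

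*Proof.* Let $A^*$ be the set of strings $\rho$ for which there is $\tau\in A$ such that $\tau\supseteq\sigma$, $|\tau|=|\rho|$, and $\tau(k)\rho(k)=0$ whenever $|\sigma|\le k<|\tau|$. This set is c.e. in $g$. If an initial segment of $x$ belongs to $A^*$, take $\sigma'$ to be a corresponding $\tau$.

Otherwise, by genericity, there is $m\ge|\sigma|$ such that $x{\restriction}m$ has no extension in $A^*$. Let $\sigma'=\sigma^\frown0^{m-|\sigma|}$. If some $\tau\supseteq\sigma'$ belonged to $A$, it would witness that $(x{\restriction}m)^\frown0^{|\tau|-m}\in A^*$, which is impossible. So $\sigma'$ has no extension in $A$, and it is as required. ∎

**Lemma 4.2.** *Let $x,y$ be $g$-generic and let $a$ be any real. There are $g$-generic reals $z,w$ such that each of $x\oplus z$, $z\oplus w$ and $w\oplus y$ computes $a$.*

*Proof.* List the sets of strings c.e. in $g$ as $A_0,A_1,\dots$. We build $z$ and $w$ by initial segments $\sigma$ and $\tau$, starting from empty strings. After each step, we pad the shorter string with zeros so that their lengths agree. To *put $k$ into* a string of length at most $k$ means to extend it by zeros up to position $k$ and then by a 1 at position $k$.

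Stage $n$ has five steps. All numbers chosen in steps 3–5 are at least the current common length and are congruent to $a(n)$ modulo 2.

1. Extend $\sigma$ by Lemma 4.1, applied to $x$ and $A_n$.
2. Extend $\tau$ by Lemma 4.1, applied to $y$ and $A_n$.
3. Choose $k$ and put it into both $\sigma$ and $\tau$.
4. If $k\notin x$, choose $k'\in x$ and put it into $\sigma$ only.
5. If $k\notin y$, choose $k''\in y$ and put it into $\tau$ only.

Steps 4 and 5 are possible because $x$ and $y$ have infinitely many elements of each parity. Steps 1 and 2 ensure that $z$ and $w$ are $g$-generic.

Consider the three sets $x\cap z$, $z\cap w$ and $w\cap y$. Steps 1 and 2 add no element to any of them. Steps 3–5 together add exactly one element to each, and that element has parity $a(n)$. So for each of the three sets, the parities of its elements, listed in increasing order, are $a(0),a(1),\dots$. Each of the three joins therefore computes $a$. ∎

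**Proof of Theorem C.** We use only two facts about well-orders and iterated jumps.

First, ill-foundedness is analytic. So there is a Borel set $N\subseteq\mathsf{LO}\times2^{\mathbb N}$ whose projection is the set of ill-founded orders.

Second, there is a Borel relation $J(L,r,g,b)$ such that, whenever $L$ is a well-order,
$$\exists b\in2^{\mathbb N}\ J(L,r,g,b)\iff g=r^{(L)}.\tag{5}$$
Indeed, let $J$ say that $b$ codes a jump hierarchy along $L$ starting from $r$, with result $g$. This is an arithmetical condition, and along a well-order the hierarchy exists and is unique.

Define a graph $G$ by joining distinct points $(L,r,x)$ and $(L,r,y)$ if either

- $x\oplus y$ computes a real $a$ with $(L,a)\in N$; or
- $x\oplus y$ computes reals $g,b$ such that $J(L,r,g,b)$ holds and either both or neither of $x,y$ are $g$-generic.

This relation is symmetric. It is Borel, because quantifying over the reals computable from $x\oplus y$ amounts to quantifying over indices, and "$x$ is $g$-generic" is arithmetical in $(x,g)$. By the choice of $N$ and by (5), $G\subseteq E_{\rm gen}$.

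It remains to connect any two equivalent points $(L,r,x)$ and $(L,r,y)$ in at most three steps. We suppress the coordinates $L,r$.

If $L$ is ill-founded, choose $a$ with $(L,a)\in N$. Then $a$ is equal or adjacent to each of $x$ and $y$.

If $L$ is a well-order, let $g=r^{(L)}$, choose $b$ with $J(L,r,g,b)$, and put $a=g\oplus b$. There are two cases.

- *Neither $x$ nor $y$ is $g$-generic.* The real $z=\{2n:n\in a\}$ computes $a$. It is not $g$-generic, since it has no odd elements. So $z$ is equal or adjacent to each of $x$ and $y$.
- *Both $x$ and $y$ are $g$-generic.* Take $z,w$ from Lemma 4.2. Then consecutive terms of the sequence $x,z,w,y$ are equal or adjacent.

Thus $G$ is a Borel graphing of $E_{\rm gen}$ of diameter at most 3. Lutz [4, Section 3] proved that $E_{\rm gen}$ has no Borel graphing of diameter less than 3. Hence $\operatorname{bd}(E_{\rm gen})=3$. ∎
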